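\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand\Par{\mathcal{P}}
\newcommand\EE{\mathcal{E}}
\newcommand\Tab{\operatorname{Tab}}
\newcommand\arm{\operatorname{arm}}
\newcommand\leg{\operatorname{leg}}
\newcommand\lm{{\lambda/\mu}}
\newcommand\MM{\mathsf{M}}
\newcommand\NN{\mathsf{N}}
\renewcommand\vec[1]{\mathbf{#1}}
\newcommand\flr[1]{\left\lfloor #1\right\rfloor}
\newcommand\qbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\newcommand\br[1]{\langle #1\rangle}

\title{Hook formulas for skew lecture hall tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

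\begin{document}

\begin{abstract}
We prove Naruse-type hook formulas for lecture hall tableaux of every skew shape and of both types, which answers a question of Corteel and Kim. The formulas are sums over excited diagrams, and they converge term by term to the $q$-hook formula of Morales, Pak and Panova. They are special cases of a hook formula with two arbitrary sequences of parameters. The proof shows that the skew minors of a generic triangular matrix satisfy exactly one formula of Naruse type, and that its cell weights are cross-ratios of minors of straight shape. We also obtain hook formulas for multivariate Askey--Wilson polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Par_n$ be the set of partitions with at most $n$ parts, and let $\mu\subseteq\lambda$ be in $\Par_n$. Write $c(i,j)=j-i$ for the content of a cell. A \emph{lecture hall tableau} of shape $\lm$ and type $(n,\ge,>)$ is a map $T:\lm\to\mathbb{Z}_{\ge0}$ for which the ratios $T(s)/(n+c(s))$ decrease weakly along rows and strictly down columns. For the type $(n,<,\le)$ the ratios increase strictly along rows and weakly down columns. The \emph{lecture hall Schur function} of either type is
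\[
LS^{(n,\ast)}_{\lm}(\vec y;u,v)=\sum_T\prod_{s\in\lm}y_{T(s)}\,u^{\flr{T(s)/(n+c(s))}}\,v^{o(\flr{T(s)/(n+c(s))})},
\]
where $o(m)\in\{0,1\}$ is the parity of $m$. The specialization $y_i=q^i$ is denoted by $\vec q$.

These tableaux are due to Corteel and Kim \cite{CK}. They extend the lecture hall partitions of Bousquet-M\'elou and Eriksson \cite{BME} to two dimensions. Corteel and Kim proved that the two series $LS^{(n,\ast)}_{\lm}(\vec q;u,v)$ are the mixed moments and, up to sign, the Schur coefficients of the multivariate little $q$-Jacobi polynomials. They also found product formulas for both series when $\mu=\emptyset$.

For skew shapes, the role of the hook length formula is played by Naruse's sum over excited diagrams \cite{Naruse}. For a cell $s=(i,j)\in\lambda$ put
\[
\arm(s)=\lambda_i-j,\qquad \leg(s)=\lambda'_j-i,\qquad h(s)=\arm(s)+\leg(s)+1 .
\]

\begin{defn}
Let $D\subseteq\lambda$. An \emph{excited move} replaces a cell $(i,j)\in D$ by $(i+1,j+1)$. It is allowed when $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$ all lie in $\lambda\setminus D$. The set $\EE(\lm)$ of \emph{excited diagrams} consists of the subsets of $\lambda$ that can be reached from $\mu$ by excited moves.
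\end{defn}

Morales, Pak and Panova \cite{MPP1} proved the following $q$-analog of Naruse's formula:
\begin{equation}\label{eq:MPP}
s_{\lm}(1,q,q^2,\dots)=\sum_{D\in\EE(\lm)}\ \prod_{s\in\lambda\setminus D}\frac{q^{\leg(s)}}{1-q^{h(s)}}.
\end{equation}
The left side is the limit of $LS^{(n,\ge,>)}_{\lm}(\vec q;u,v)$ as $n\to\infty$. Corteel and Kim \cite[Section~7, Problem~(2)]{CK} asked whether lecture hall tableaux of the two types have formulas of this kind. Our first theorem gives such formulas for all $n$, $\lambda$ and $\mu$.

We use $(a;q)_k=(1-a)(1-aq)\cdots(1-aq^{k-1})$. For a nowhere vanishing function $f$ on the cells of $\lambda$, extended by $1$ outside $\lambda$, we define
\[
\widehat f(i,j)=\prod_{d\ge0}\frac{f(i+d,j+d)}{f(i+d+1,j+d)}.
\]
This is an alternating product along the zigzag that runs from $(i,j)$ to the boundary of $\lambda$.

\begin{thm}\label{thm:LHT}
Let $\mu\subseteq\lambda$ be in $\Par_n$. For $s\in\lambda$ put $e(s)=2n+2c(s)$ and
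\[
\varphi(s)=\frac{1-u^2q^{e(s)+\arm(s)+1}}{1-u^2q^{e(s)-\leg(s)}},
\]
and let $\Pi_{\lm}=\prod_{s\in\lm}(1-q^{n+c(s)})(1+uvq^{n+c(s)})$. Then
\begin{align}
\label{eq:main1}
LS^{(n,\ge,>)}_{\lm}(\vec q;u,v)&=\frac{\Pi_{\lm}}{\prod_{s\in\lm}(u^2q^{e(s)};q)_2}
\sum_{D\in\EE(\lm)}\ \prod_{s\in\lambda\setminus D}
\frac{q^{\leg(s)}\bigl(1-u^2q^{e(s)-\leg(s)}\bigr)\,\widehat\varphi(s)}{1-q^{h(s)}},\\
\label{eq:main2}
LS^{(n,<,\le)}_{\lm}(\vec q;u,v)&=\Pi_{\lm}
\sum_{D\in\EE(\lm)}\ \prod_{s\in\lambda\setminus D}
\frac{q^{\arm(s)}}{\bigl(1-q^{h(s)}\bigr)\bigl(1-u^2q^{e(s)+\arm(s)-\leg(s)}\bigr)}.
\end{align}
\end{thm}

When $n\to\infty$, these formulas converge term by term to \eqref{eq:MPP} for $\lm$ and for its conjugate. When $\mu=\emptyset$, each sum has a single term. Every term is positive for $0<q<1$, $0\le u\le1$ and $v\ge0$. The nonlocal factor $\widehat\varphi$ in \eqref{eq:main1} is unavoidable, see Remark~\ref{rem:nonlocal}.

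Theorem~\ref{thm:LHT} is a special case of an identity with infinitely many free parameters. For a lower unitriangular matrix $A=(A_{l,m})_{l,m\ge0}$ and $\lambda,\mu\in\Par_n$, let
\[
A_{\lm}=\det\left(A_{\lambda_i+n-i,\,\mu_j+n-j}\right)_{i,j=1}^n.
\]
These minors form Macdonald's ninth variation of the skew Schur functions \cite{Mac9}. We label the rows and columns of $\lambda$ by
\begin{equation}\label{eq:labels}
l_i=\lambda_i+n-i,\qquad k_j=n-1+j-\lambda'_j .
\end{equation}

\begin{thm}\label{thm:two}
Let $\alpha_0,\alpha_1,\dots$ and $\beta_0,\beta_1,\dots$ be indeterminates, and let $A$ be the lower unitriangular matrix with
\begin{equation}\label{eq:A}
A_{l,m}=\prod_{b=m}^{l-1}\frac{\alpha_l-\beta_b}{\alpha_l-\alpha_b}\qquad(l\ge m).
\end{equation}
For $s=(i,j)\in\lambda$ put $r(s)=(\alpha_{l_i}-\beta_{n-1+c(s)})/(\alpha_{k_j}-\beta_{n-1+c(s)})$. Then, for all $\mu\subseteq\lambda$,
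\begin{equation}\label{eq:two}
A_{\lm}=\sum_{D\in\EE(\lm)}\ \prod_{s=(i,j)\in\lambda\setminus D}
\frac{\alpha_{k_j}-\beta_{n-1+c(s)}}{\alpha_{l_i}-\alpha_{k_j}}\ \widehat r(s).
\end{equation}
\end{thm}

Behind Theorem~\ref{thm:two} is a statement about arbitrary matrices. For a pair $s=(i,j)$ of positive integers, let
\[
\lambda^s=\{(i',j')\in\lambda: i'\ge i,\ j'\ge j\},\qquad \mu^s=\lambda\setminus\lambda^s .
\]
Thus $\mu^s$ is a partition and $\lambda/\mu^s$ is a translate of a straight shape. If $s\notin\lambda$, then $\mu^s=\lambda$.

\begin{thm}\label{thm:universal}
Let $A$ be a lower unitriangular matrix over a field and let $\lambda\in\Par_n$. Suppose that $\tau(s)=A_{\lambda/\mu^s}$ is nonzero for every $s\in\lambda$. Then there is exactly one function $w$ on the cells of $\lambda$ such that
\begin{equation}\label{eq:universal}
A_{\lm}=\sum_{D\in\EE(\lm)}\ \prod_{s\in\lambda\setminus D}w(s)\qquad\text{for all }\mu\subseteq\lambda .
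\end{equation}
It is given by
\begin{equation}\label{eq:cross}
w(i,j)=\frac{\tau(i,j)\,\tau(i+1,j+1)}{\tau(i+1,j)\,\tau(i,j+1)}.
\end{equation}
\end{thm}

Consequently, product formulas for the straight shapes $\lambda^s$ always produce a Naruse-type formula for all skew shapes. The theorem applies to the mixed moments of any family of multivariate orthogonal polynomials of bialternant form, as long as the $\tau(s)$ do not vanish. It also applies to lecture hall Schur functions with unspecialized variables $\vec y$.

We now describe what is owed to earlier work. Excited diagrams were introduced by Ikeda and Naruse \cite{IN} and by Kreiman \cite{Kreiman}. The limit $\beta_b\to\infty$ of \eqref{eq:two} is a form of the multivariate hook formula behind Naruse's theorem, see \cite{IN,MPP3}. That limit already suffices for \eqref{eq:main2}, whereas \eqref{eq:main1} uses the second sequence of parameters. Theorem~\ref{thm:universal} amounts to inverting a standard parametrization of a Schubert cell. Inversions of this kind are known from the Chamber Ansatz of Berenstein, Fomin and Zelevinsky \cite{BFZ} and from the work of Postnikov \cite{Postnikov} and Talaska \cite{Talaska}. We give a short direct proof in the language of excited diagrams. To our knowledge, the use of this inversion to produce hook formulas, the identity \eqref{eq:two} and Theorem~\ref{thm:LHT} have not appeared in the literature.

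The last problem listed in \cite{CK} concerns Rains' positivity conjecture for Koornwinder moments \cite{CW}, on which recent progress is made in \cite{CKKLLS,CKK}. We do not prove that conjecture. Section~\ref{sec:AW} gives an explicit formula for all skew moments, but this formula has signs.

Section~\ref{sec:basic} collects notation and the results that we quote. Theorems~\ref{thm:universal}, \ref{thm:two} and \ref{thm:LHT} are proved in Sections~\ref{sec:universal}, \ref{sec:two} and \ref{sec:LHT}, respectively. Section~\ref{sec:AW} treats the multivariate Askey--Wilson polynomials, and Section~\ref{sec:further} lists some remaining questions.

\section{Definitions and basic results}\label{sec:basic}

In this section we fix the conventions on labels and minors, and we recall the facts on excited diagrams and lecture hall tableaux that are needed later.

\subsection{Labels and minors}

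Fix $\lambda\in\Par_n$. The labels $l_1>\dots>l_n$ and $k_1<\dots<k_{\lambda_1}$ in \eqref{eq:labels} together form the set $\{0,1,\dots,n+\lambda_1-1\}$, see \cite[I.(1.7)]{Macdonald}. We have $(i,j)\in\lambda$ if and only if $k_j<l_i$. For $s=(i,j)\in\lambda$,
\begin{equation}\label{eq:armleg}
l_i=n+c(s)+\arm(s),\qquad k_j=n-1+c(s)-\leg(s),\qquad l_i-k_j=h(s).
\end{equation}
A \emph{corner} of a partition is a cell whose removal leaves a partition. Distinct corners have distinct contents.

\begin{lem}\label{lem:conj}
If $A'_{l,m}=A_{l,m}\prod_{k=m+1}^{l}g_k$ with all $g_k\ne0$, then $A'_{\lm}=A_{\lm}\prod_{s\in\lm}g_{n+c(s)}$ for $\mu\subseteq\lambda$.
\end{lem}
\begin{proof}
With $G_l=g_1\cdots g_l$ we have $A'_{l,m}=G_lA_{l,m}G_m^{-1}$. The ratio $G_{\lambda_i+n-i}/G_{\mu_i+n-i}$ is the product of $g_{n+c(s)}$ over the $i$th row of $\lm$.
\end{proof}

We will work with matrices $X$ that have rows $1,\dots,n$ and columns $0,\dots,n+\lambda_1-1$. For $\mu\in\Par_n$ with $\mu_1\le\lambda_1$, put
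\[
\Delta_\mu(X)=\det\left(X_{i,\,\mu_j+n-j}\right)_{i,j=1}^n.
\]
We call $X$ \emph{echelon} if $X_{i,l_i}=1$ and $X_{i,m}=0$ for all $m>l_i$. We call it \emph{reduced} if, in addition, $X_{i,l_{i'}}=0$ for $i'\ne i$. The free entries of a reduced matrix are the $X_{i,k_j}$ with $(i,j)\in\lambda$. If $A$ is lower unitriangular, then $X=(A_{l_i,m})$ is echelon and $\Delta_\mu(X)=A_{\lm}$.

\begin{lem}\label{lem:block}
Let $X$ be echelon, let $s=(i,j)\in\lambda$, and put $t=\lambda'_j$ and $e=n-1+c(s)$. Then
\[
\Delta_{\mu^s}(X)=\det\left(X_{p,m}\right)_{\substack{i\le p\le t\\ e\ge m\ge k_j}},\qquad
\Delta_{\mu^{(i+1,j+1)}}(X)=\det\left(X_{p,m}\right)_{\substack{i< p\le t\\ e\ge m> k_j}},
\]
where the columns are listed in decreasing order.
\end{lem}
\begin{proof}
Suppose that $\mu_p=\lambda_p$ for all $p$ outside an interval $I$. Then the matrix defining $\Delta_\mu(X)$ is block upper triangular, and the blocks before and after $I$ are unitriangular. Hence $\Delta_\mu(X)$ is the determinant of the block indexed by $I$. For $\mu^s$ take $I=[i,t]$, where $\mu_p=j-1$. For $\mu^{(i+1,j+1)}$ take $I=[i+1,t]$, where $\mu_p=j$.
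\end{proof}

\subsection{Excited diagrams}

Let $T$ be a semistandard Young tableau of shape $\mu$ with positive entries, weakly increasing along rows and strictly increasing down columns. For $s\in\mu$ define
\[
T^*(s)=\bigl(T(s),\,T(s)+c(s)\bigr).
\]
This cell lies on the diagonal of $s$, weakly southeast of $s$. The map $T^*$ is injective because the entries of $T$ increase strictly along diagonals. For a partition $\nu$, let $\Tab(\mu,\nu)$ be the set of those $T$ for which $T^*(\mu)\subseteq\nu$. It is empty unless $\mu\subseteq\nu$.

\begin{prop}[{\cite{Kreiman}, \cite[Proposition~3.6]{MPP1}}]\label{prop:flag}
For $\mu\subseteq\lambda$, the map $T\mapsto T^*(\mu)$ is a bijection from $\Tab(\mu,\lambda)$ to $\EE(\lm)$.
\end{prop}

In particular, for every $D\in\EE(\lm)$, the sets $\lambda\setminus D$ and $\lm$ have the same multiset of contents.

\begin{lem}\label{lem:single}
For every $s$, the only excited diagram of $\lambda/\mu^s$ is $\mu^s$.
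\end{lem}
\begin{proof}
Let $s=(i,j)$. If a cell $(i',j')$ of $\mu^s$ admits an excited move, then $(i'+1,j')$ and $(i',j'+1)$ both lie in $\lambda^s$. This forces $j'\ge j$ and $i'\ge i$. So $(i',j')\in\lambda^s$, a contradiction.
\end{proof}

\subsection{Lecture hall tableaux}

Define two lower unitriangular matrices by
\begin{equation}\label{eq:MN}
\MM_{l,m}(z)=\frac{1}{(q;q)_{l-m}\,(zq^{2m+2};q)_{l-m}},\qquad
\NN_{l,m}(z)=\frac{q^{\binom{l-m}{2}}}{(q;q)_{l-m}\,(zq^{l+m+1};q)_{l-m}}.
\end{equation}
We quote the following facts. The evaluations in the second part go back to Corteel and Savage \cite{CS}.

\begin{prop}[{\cite[Proposition~2.4, Lemma~2.5, Theorems~3.8 and~3.9]{CK}}]\label{prop:CK}\leavevmode
\begin{enumerate}
\item For each of the two types there is a lower unitriangular matrix $A$, which does not depend on $n$, such that $LS^{(n,\ast)}_{\lm}(\vec y;u,v)=A_{\lm}$ for all $\mu\subseteq\lambda$ in $\Par_n$.
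\item At $\vec y=\vec q$, the entry $A_{l,m}$ equals $\prod_{k=m+1}^{l}(1-q^k)(1+uvq^k)$ times $\MM_{l,m}(u^2)$ for the type $(n,\ge,>)$, and times $\NN_{l,m}(u^2)$ for the type $(n,<,\le)$.
\item The matrices $(\MM_{l,m}(z))$ and $((-1)^{l-m}\NN_{l,m}(z))$ are inverse to each other.
\end{enumerate}
\end{prop}

\section{Excited diagrams and minors of triangular matrices}\label{sec:universal}

In this section we prove Theorem~\ref{thm:universal}. We first realize sums over excited diagrams as the maximal minors of a matrix. We then show that a reduced matrix is determined by its minors $\Delta_{\mu^s}$.

Let $\zeta$ be any function from the cells of $\lambda$ to the field. For $\nu\subseteq\lambda$ define
\[
G(\mu,\nu)=\sum_{T\in\Tab(\mu,\nu)}\ \prod_{s\in\mu}\zeta(T^*(s)).
\]

\begin{lem}\label{lem:rec}
Let $t$ be a corner of $\nu$ and let $\nu^-=\nu\setminus\{t\}$. If $\mu$ has a corner $s$ with $c(s)=c(t)$, then
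\[
G(\mu,\nu)=G(\mu,\nu^-)+\zeta(t)\,G(\mu\setminus\{s\},\nu^-).
\]
Otherwise $G(\mu,\nu)=G(\mu,\nu^-)$.
\end{lem}
\begin{proof}
Write $t=(i,j)$, so that $(i,j+1)\notin\nu$ and $(i+1,j)\notin\nu$. The tableaux with $t\notin T^*(\mu)$ contribute $G(\mu,\nu^-)$.

Suppose that $T^*(s)=t$, so that $T(s)=i$. A cell of $\mu$ directly to the right of $s$ would have an entry at least $i$, and its image would be weakly southeast of $(i,j+1)$. A cell directly below $s$ would have an entry at least $i+1$, and its image would be weakly southeast of $(i+1,j)$. Both are impossible. Hence $s$ is the corner of $\mu$ of content $c(t)$, and deleting it leaves a tableau in $\Tab(\mu\setminus\{s\},\nu^-)$.

Conversely, take a tableau in $\Tab(\mu\setminus\{s\},\nu^-)$. The entry to the left of $s$, if any, is at most $i$ because $(i+1,j)\notin\nu$. The entry above $s$, if any, is at most $i-1$ because $(i,j+1)\notin\nu$. So putting $i$ in the cell $s$ gives a tableau in $\Tab(\mu,\nu)$ with $T^*(s)=t$.
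\end{proof}

\begin{lem}\label{lem:realize}
For every $\nu\subseteq\lambda$ there is a matrix $Y^\nu$ such that $\Delta_\mu(Y^\nu)=G(\mu,\nu)$ for all $\mu\in\Par_n$ with $\mu_1\le\lambda_1$.
\end{lem}
\begin{proof}
We use induction on $|\nu|$. For $\nu=\emptyset$ take $Y^\emptyset_{i,m}=\delta_{m,n-i}$. Otherwise let $t$ be a corner of $\nu$, and let $c=c(t)$. Obtain $Y^\nu$ from $Y^{\nu^-}$ by adding $\zeta(t)$ times column $n+c-1$ to column $n+c$.

This operation changes $\Delta_\mu$ only if the set $\{\mu_i+n-i\}$ contains $n+c$ and does not contain $n+c-1$. That condition says exactly that $\mu$ has a corner $s$ of content $c$. In that case $\Delta_\mu$ increases by $\zeta(t)\Delta_{\mu\setminus\{s\}}(Y^{\nu^-})$. This is the recurrence of Lemma~\ref{lem:rec}.
\end{proof}

\begin{lem}\label{lem:unique}
Let $X$ and $X'$ be reduced matrices with $\Delta_{\mu^s}(X)=\Delta_{\mu^s}(X')\ne0$ for all $s\in\lambda$. Then $X=X'$.
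\end{lem}
\begin{proof}
We show that $X_{i,k_j}=X'_{i,k_j}$ for $s=(i,j)\in\lambda$, by induction on $|\lambda^s|$. Consider the first determinant in Lemma~\ref{lem:block}. Each of its entries is $0$, $1$, or a free entry $X_{i',k_{j'}}$ with $(i',j')\in\lambda^s$. The entry $X_{i,k_j}$ occurs once, and its complementary minor is the second determinant in that lemma. Therefore
\[
\Delta_{\mu^s}(X)=\pm X_{i,k_j}\,\Delta_{\mu^{(i+1,j+1)}}(X)+P,
\]
where $P$ is a fixed polynomial in the free entries indexed by $\lambda^s\setminus\{s\}$. The same equation holds for $X'$. The coefficient of $X_{i,k_j}$ is the same for both matrices. It is nonzero by hypothesis if $(i+1,j+1)\in\lambda$, and it is $\pm1$ otherwise. The claim follows from the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Note that $\tau(s)=A_{\lambda/\lambda}=1$ for $s\notin\lambda$. By telescoping, a function $w$ satisfies \eqref{eq:cross} if and only if
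\begin{equation}\label{eq:tele}
\prod_{t\in\lambda^s}w(t)=\tau(s)\qquad\text{for all }s\in\lambda .
\end{equation}
By Lemma~\ref{lem:single}, equation \eqref{eq:tele} is the case $\mu=\mu^s$ of \eqref{eq:universal}. This proves uniqueness.

For existence, define $w$ by \eqref{eq:cross}, and apply Lemma~\ref{lem:realize} with $\zeta=1/w$ and $\nu=\lambda$. Then $\Delta_\lambda(Y^\lambda)=\prod_{s\in\lambda}\zeta(s)\ne0$. Multiply $Y^\lambda$ on the left by the inverse of its submatrix in columns $l_1,\dots,l_n$, and call the result $X'$. By Proposition~\ref{prop:flag},
\begin{equation}\label{eq:X'}
\Delta_\mu(X')=\sum_{D\in\EE(\lm)}\ \prod_{s\in\lambda\setminus D}w(s)\qquad(\mu\subseteq\lambda),
\end{equation}
and $\Delta_\mu(X')=0$ if $\mu\not\subseteq\lambda$. The matrix $X'$ is reduced. Indeed, let $m>l_i$ be a column that is not one of $l_1,\dots,l_n$. Then $X'_{i,m}=\pm\Delta_\mu(X')$ for a partition $\mu$ of size $|\lambda|+m-l_i$, and this minor vanishes.

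Next consider the echelon matrix $(A_{l_i,m})$. Adding multiples of later rows to earlier rows turns it into a reduced matrix $X$ with $\Delta_\mu(X)=A_{\lm}$. By \eqref{eq:X'}, \eqref{eq:tele} and Lemma~\ref{lem:single},
\[
\Delta_{\mu^s}(X')=\tau(s)=\Delta_{\mu^s}(X)\qquad(s\in\lambda).
\]
Lemma~\ref{lem:unique} gives $X=X'$. Thus \eqref{eq:X'} is the desired identity.
\end{proof}

\section{A hook formula with two sequences of parameters}\label{sec:two}

In this section we prove Theorem~\ref{thm:two} by evaluating the minors $\tau(s)$ of the matrix \eqref{eq:A}. The following determinant is \cite[Lemma~3]{Krat}. We include its proof.

\begin{lem}\label{lem:det}
Let $k\le e$ and $N=e-k+1$. Then
\[
\det\left(\prod_{b=k}^{m-1}(x_p-\alpha_b)\prod_{b=m}^{e-1}(x_p-\beta_b)\right)_{\substack{1\le p\le N\\ e\ge m\ge k}}
=\prod_{1\le p<p'\le N}(x_p-x_{p'})\prod_{k\le m\le b<e}(\alpha_m-\beta_b).
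\]
\end{lem}
\begin{proof}
The determinant is alternating in the $x_p$ and has degree at most $N-1$ in each of them. So it is a constant multiple of $\prod_{p<p'}(x_p-x_{p'})$. At $(x_1,\dots,x_N)=(\alpha_e,\dots,\alpha_k)$ the matrix is triangular, and the product of its diagonal entries gives the constant.
\end{proof}

For a cell $t=(i',j')\in\lambda$, define
\[
R(t)=\alpha_{l_{i'}}-\beta_{n-1+c(t)},\qquad
C(t)=\alpha_{k_{j'}}-\beta_{n-1+c(t)},\qquad
H(t)=\alpha_{l_{i'}}-\alpha_{k_{j'}}.
\]
Thus $r(t)=R(t)/C(t)$.

\begin{prop}\label{prop:tau}
For the matrix \eqref{eq:A} and every $s$,
\begin{equation}\label{eq:tau}
\tau(s)=\prod_{\substack{t\in\lambda^s\\ c(t)\ge c(s)}}\frac{R(t)}{H(t)}\ \prod_{\substack{t\in\lambda^s\\ c(t)< c(s)}}\frac{C(t)}{H(t)}.
\end{equation}
\end{prop}
\begin{proof}
We may assume that $s=(i,j)\in\lambda$. Put $k=k_j$ and $e=n-1+c(s)$. Below, the indices $p$ and $p'$ run over $i,\dots,\lambda'_j$, so that $l_p>k$. For $k\le m\le e$ we have
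\[
A_{l_p,m}=A_{l_p,k}\prod_{b=k}^{m-1}\frac{\alpha_{l_p}-\alpha_b}{\alpha_{l_p}-\beta_b}.
\]
This includes the case $m>l_p$, where both sides vanish. By Lemmas~\ref{lem:block} and~\ref{lem:det}, we get $\tau(s)=F_1F_2$, where
\[
F_1=\frac{\prod_{p<p'}(\alpha_{l_p}-\alpha_{l_{p'}})}{\prod_p\prod_{b=k}^{l_p-1}(\alpha_{l_p}-\alpha_b)},\qquad
F_2=\prod_p\frac{\prod_{b=k}^{l_p-1}(\alpha_{l_p}-\beta_b)}{\prod_{b=k}^{e-1}(\alpha_{l_p}-\beta_b)}\ \prod_{k\le m\le b<e}(\alpha_m-\beta_b).
\]
The integers in $[k,l_p-1]$ are the $l_{p'}$ with $p'>p$ and the $k_{j'}$ with $j\le j'\le\lambda_p$. Hence $F_1=\prod_{t\in\lambda^s}H(t)^{-1}$.

We turn to $F_2$. If $l_p\ge e$, the $p$th factor is $\prod_{b=e}^{l_p-1}(\alpha_{l_p}-\beta_b)$. This is the product of $R(t)$ over the cells $t\in\lambda^s$ in row $p$ with $c(t)\ge c(s)$. If $l_p<e$, then row $p$ has no such cells, and the $p$th factor cancels the terms with $m=l_p$ in the last product.

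Every row label in $[k,e-1]$ is cancelled in this way, because $l_i>e$. The remaining values of $m$ are the $k_{j'}<e$ with $j'\ge j$. For such a value, $\prod_{b=k_{j'}}^{e-1}(\alpha_{k_{j'}}-\beta_b)$ is the product of $C(t)$ over the cells $t\in\lambda^s$ in column $j'$ with $c(t)<c(s)$. The columns with $k_{j'}\ge e$ have no such cells. This proves \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Proposition~\ref{prop:tau}, every $\tau(s)$ is nonzero, so Theorem~\ref{thm:universal} applies. It remains to evaluate \eqref{eq:cross} at $s=(i,j)$. Put $c=c(s)$. In the four minors $\tau(i,j)$, $\tau(i+1,j+1)$, $\tau(i+1,j)$ and $\tau(i,j+1)$, a cell $t$ receives $R(t)$ rather than $C(t)$ when $c(t)$ is at least $c$, $c$, $c-1$ and $c+1$, respectively. We collect the contribution of each cell $t\in\lambda^s$ to \eqref{eq:cross}.
\begin{itemize}
\item The cell $s$ occurs only in $\tau(i,j)$, and it contributes $R(s)/H(s)$.
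\item Any other cell of row $i$ occurs in $\tau(i,j)$ and $\tau(i,j+1)$, and it contributes $1$.
\item Any other cell $t$ of column $j$ occurs in $\tau(i,j)$ and $\tau(i+1,j)$. It contributes $C(t)/R(t)$ if $t=(i+1,j)$, and $1$ otherwise.
\item Every remaining cell $t$ occurs in all four minors. It contributes $R(t)/C(t)$ if $c(t)=c$, it contributes $C(t)/R(t)$ if $c(t)=c-1$, and it contributes $1$ otherwise.
\end{itemize}
The product of these contributions is $\widehat r(s)\,C(s)/H(s)$, which is the weight in \eqref{eq:two}.
\end{proof}

\begin{cor}\label{cor:one}
Let $B_{l,m}=\prod_{b=m}^{l-1}(\alpha_l-\alpha_b)^{-1}$ for $l\ge m$, and let $B_{l,m}=0$ otherwise. Then
\[
B_{\lm}=\sum_{D\in\EE(\lm)}\ \prod_{(i,j)\in\lambda\setminus D}\frac1{\alpha_{l_i}-\alpha_{k_j}}.
\]
\end{cor}
\begin{proof}
In \eqref{eq:two} set all $\beta_b=-\beta$, divide by $\beta^{|\lm|}$, and let $\beta\to\infty$. In this limit $r(s)\to1$.
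\end{proof}

\begin{remark}
Theorem~\ref{thm:two} contains an elliptic hook formula. Take $\alpha_k=\wp(a_k)$ and $\beta_k=\wp(b_k)$, and recall that $\wp(a)-\wp(b)=-\sigma(a+b)\sigma(a-b)/(\sigma(a)^2\sigma(b)^2)$. Then every matrix entry in \eqref{eq:A} and every term in \eqref{eq:two} is a quotient of products of Weierstrass sigma functions.
\end{remark}

\section{Hook formulas for lecture hall tableaux}\label{sec:LHT}

In this section we specialize the previous results to the matrices in \eqref{eq:MN} and deduce Theorem~\ref{thm:LHT}. As before, $e(s)=2n+2c(s)$.

\begin{prop}\label{prop:MN}
Let $\varphi_z(s)=(1-zq^{e(s)+\arm(s)+1})/(1-zq^{e(s)-\leg(s)})$. For $\mu\subseteq\lambda$ in $\Par_n$,
\begin{align}
\label{eq:Mhook}
\MM_{\lm}(z)&=\prod_{s\in\lm}\frac1{(zq^{e(s)};q)_2}
\sum_{D\in\EE(\lm)}\ \prod_{s\in\lambda\setminus D}
\frac{q^{\leg(s)}\bigl(1-zq^{e(s)-\leg(s)}\bigr)\,\widehat{\varphi_z}(s)}{1-q^{h(s)}},\\
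\label{eq:Nhook}
\NN_{\lm}(z)&=\sum_{D\in\EE(\lm)}\ \prod_{s\in\lambda\setminus D}
\frac{q^{\arm(s)}}{\bigl(1-q^{h(s)}\bigr)\bigl(1-zq^{e(s)+\arm(s)-\leg(s)}\bigr)}.
\end{align}
\end{prop}
\begin{proof}
For \eqref{eq:Mhook}, put $\alpha_k=q^{-k}$ and $\beta_k=zq^{k+2}$ in Theorem~\ref{thm:two}. No denominator vanishes under this specialization. We have $A_{l,m}=(zq^{l+m+2};q)_{l-m}/(q;q)_{l-m}$, and so
\[
\MM_{l,m}(z)=\frac{A_{l,m}}{(zq^{2m+2};q)_{2l-2m}}=A_{l,m}\prod_{k=m+1}^{l}\frac1{(zq^{2k};q)_2}.
\]
Lemma~\ref{lem:conj} now gives the prefactor in \eqref{eq:Mhook}. By \eqref{eq:armleg},
\[
\frac{C(s)}{H(s)}=\frac{q^{h(s)}\bigl(1-zq^{e(s)-\leg(s)}\bigr)}{1-q^{h(s)}},\qquad r(s)=q^{-h(s)}\varphi_z(s).
\]
The hooks of the cells $(i+d,j+d)\in\lambda$, for $d\ge0$, partition $\lambda^{(i,j)}$. Hence, for $s=(i,j)$, the power of $q$ in $\widehat r(s)/\widehat{\varphi_z}(s)$ has exponent
\[
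|\lambda^{(i+1,j)}|-|\lambda^{(i,j)}|=-\arm(s)-1 .
\]
Since $h(s)-\arm(s)-1=\leg(s)$, we obtain \eqref{eq:Mhook}.

For \eqref{eq:Nhook}, put $\alpha_k=q^{-k}+zq^{k+1}$ in Corollary~\ref{cor:one}. Then
\[
\alpha_l-\alpha_b=q^{-l}(1-q^{l-b})(1-zq^{l+b+1}),
\]
which gives $\NN_{l,m}(z)=B_{l,m}\prod_{k=m+1}^lq^{-k}$. By \eqref{eq:armleg}, the cell $s=(i,j)$ has weight
\[
\frac1{\alpha_{l_i}-\alpha_{k_j}}=\frac{q^{n+c(s)+\arm(s)}}{\bigl(1-q^{h(s)}\bigr)\bigl(1-zq^{e(s)+\arm(s)-\leg(s)}\bigr)}.
\]
The sets $\lambda\setminus D$ and $\lm$ have the same contents. So the powers $q^{n+c(s)}$ cancel the factor coming from Lemma~\ref{lem:conj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LHT}]
By Proposition~\ref{prop:CK} and Lemma~\ref{lem:conj}, the two series are $\Pi_{\lm}\MM_{\lm}(u^2)$ and $\Pi_{\lm}\NN_{\lm}(u^2)$. Now apply Proposition~\ref{prop:MN}.
\end{proof}

\begin{exam}\label{ex:22}
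Let $\lambda=(2,2)$ and $\mu=(1)$, and write $\br{k}=1-zq^{2n+k}$. The cell weights in \eqref{eq:Mhook}, arranged in the shape of $\lambda$, are
\[
\begin{array}{cc}
\dfrac{q\,\br{-2}\br{1}\br{2}}{(1-q^3)\br{0}^2} & \dfrac{q\,\br{0}\br{3}}{(1-q^2)\br{1}}\\[4mm]
\dfrac{\br{0}}{1-q^2} & \dfrac{\br{1}}{1-q}
\end{array}
\]
The excited diagrams are $\{(1,1)\}$ and $\{(2,2)\}$. Therefore
\[
\MM_{\lm}(z)=\frac{q}{(1-q^2)^2\,\br{-2}\br{-1}\br{0}\br{1}\br{2}}
\left(\frac{\br{0}^2}{1-q}+\frac{q\,\br{-2}\br{2}}{1-q^3}\right)
=\frac{q}{(1-q)^2(1-q^3)\,\br{-2}\br{0}\br{2}}.
\]
This agrees with the determinant $\MM_{n+1,n}\MM_{n,n-2}-\MM_{n+1,n-2}$.
\end{exam}

\begin{remark}\label{rem:nonlocal}
The prefactors in Theorem~\ref{thm:LHT} depend only on contents, so they can be absorbed into the cell weights. By Theorem~\ref{thm:universal}, the resulting weights are the only ones that work for all $\mu\subseteq\lambda$.

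The cell $(1,1)$ has the same arm, leg and content in $\lambda=(2,1)$ as in $\lambda=(2,2)$. Its weight in \eqref{eq:Mhook} for $\lambda=(2,1)$ is $q\br{-2}\br{2}/((1-q^3)\br{-1})$, which differs from the one in Example~\ref{ex:22}. Thus, for the type $(n,\ge,>)$, there is no formula of the form \eqref{eq:universal} whose weights depend only on $n$ and on the arm, leg and content of a cell.
\end{remark}

Without specializing $\vec y$, we can still express the skew functions through straight ones by a subtraction-free formula.

\begin{cor}\label{cor:laurent}
Fix one of the two types. For $s\in\lambda$, let $\nu(s)$ be the partition of which $\lambda^s$ is a translate, and put $\tau(s)=LS^{(n+c(s),\ast)}_{\nu(s)}(\vec y;u,v)$. Put $\tau(s)=1$ for $s\notin\lambda$. Then
\[
LS^{(n,\ast)}_{\lm}(\vec y;u,v)=\sum_{D\in\EE(\lm)}\ \prod_{(i,j)\in\lambda\setminus D}
\frac{\tau(i,j)\,\tau(i+1,j+1)}{\tau(i+1,j)\,\tau(i,j+1)}.
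\]
\end{cor}
\begin{proof}
Translating $\lambda^s$ to $\nu(s)$ and replacing $n$ by $n+c(s)$ preserves the number $n+c(t)$ attached to each cell $t$. Hence $\tau(s)=LS^{(n,\ast)}_{\lambda/\mu^s}(\vec y;u,v)$. This series is nonzero, since $T(i,j)=(n+j-i)(n-i)$ is a tableau of the first type and $T(i,j)=(n+j-i)j$ is one of the second. The result follows from Proposition~\ref{prop:CK}(1) and Theorem~\ref{thm:universal}, applied over the field of fractions of the power series ring.
\end{proof}

\section{Multivariate Askey--Wilson polynomials}\label{sec:AW}

In this section we show that the same two hook formulas govern the Koornwinder polynomials at $t=q$.

Let $p_l(x)$ be the monic Askey--Wilson polynomial with generic parameters $a_1,a_2,a_3,a_4$. Put
\[
z=a_1a_2a_3a_4q^{-2},\qquad f_b=\frac{a_1q^b+a_1^{-1}q^{-b}}2,\qquad (x|f)^m=\prod_{b=0}^{m-1}(x-f_b).
\]
The ${}_4\phi_3$ series for $p_l(x)$ can be written as follows, see \cite[Proposition~4.21]{CJKK}:
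\begin{equation}\label{eq:AW}
p_l(x)=\sum_{m=0}^l(2a_1)^{m-l}q^{m(m-l)}\qbinom{l}{m}
\frac{\prod_{i=2}^4(a_1a_iq^m;q)_{l-m}}{(zq^{l+m+1};q)_{l-m}}\,(x|f)^m .
\end{equation}
For $\lambda\in\Par_n$ and $\vec x=(x_1,\dots,x_n)$, the multivariate Askey--Wilson polynomial and the factorial Schur function are
\[
p_\lambda(\vec x)=\frac{\det\bigl(p_{\lambda_j+n-j}(x_i)\bigr)_{i,j=1}^n}{\prod_{i<j}(x_i-x_j)},\qquad
s_\lambda(\vec x|f)=\frac{\det\bigl((x_i|f)^{\lambda_j+n-j}\bigr)_{i,j=1}^n}{\prod_{i<j}(x_i-x_j)}.
\]
The mixed moments $M_{\lambda,\mu}$ are defined by $s_\lambda(\vec x)=\sum_\mu M_{\lambda,\mu}\,p_\mu(\vec x)$. Finally, let
\[
\gamma_k=\frac{1-q^k}{2a_1q^{k-1}}\prod_{i=2}^4(1-a_1a_iq^{k-1}),\qquad
\Gamma_{\lm}=\prod_{s\in\lm}\gamma_{n+c(s)}.
\]

\begin{thm}\label{thm:AW}
With $\MM_{\lm}(z)$ and $\NN_{\lm}(z)$ given by the hook formulas \eqref{eq:Mhook} and \eqref{eq:Nhook}, we have
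\begin{align*}
p_\lambda(\vec x)&=\sum_{\mu\subseteq\lambda}\Gamma_{\lm}\,\NN_{\lm}(z)\,s_\mu(\vec x|f),\\
s_\lambda(\vec x|f)&=\sum_{\mu\subseteq\lambda}(-1)^{|\lm|}\,\Gamma_{\lm}\,\MM_{\lm}(z)\,p_\mu(\vec x).
\end{align*}
Moreover, with $h_k$ denoting the complete homogeneous symmetric polynomial,
\[
M_{\lambda,\mu}=\sum_{\mu\subseteq\nu\subseteq\lambda}(-1)^{|\nu/\mu|}
\det\Bigl(h_{\lambda_i-\nu_j-i+j}(f_0,\dots,f_{\nu_j+n-j})\Bigr)_{i,j=1}^n\,
\Gamma_{\nu/\mu}\,\MM_{\nu/\mu}(z).
\]
\end{thm}
\begin{proof}
Since $\binom{l-m}{2}-\sum_{k=m+1}^l(k-1)=m(m-l)$, the coefficient of $(x|f)^m$ in \eqref{eq:AW} is $\NN_{l,m}(z)\prod_{k=m+1}^l\gamma_k$. By Proposition~\ref{prop:CK}(3), the inverse expansion is
\[
(x|f)^l=\sum_{m=0}^l(-1)^{l-m}\MM_{l,m}(z)\Bigl(\prod_{k=m+1}^l\gamma_k\Bigr)p_m(x).
\]
The Cauchy--Binet formula and Lemma~\ref{lem:conj} give the first two identities. For the third, apply the Cauchy--Binet formula to Newton's expansion $x^l=\sum_mh_{l-m}(f_0,\dots,f_m)(x|f)^m$, and then use the second identity.
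\end{proof}

The Koornwinder moments of Corteel and Williams \cite{CW} are obtained from $M_{\lambda,\emptyset}$ by a change of parameters and an affine change of the variable $x$. An explicit formula for them was first given by Cho, Kim, Kim, Lee, Liu and Song \cite{CKKLLS}.

\section{Further study}\label{sec:further}

We close with three questions that our methods leave open.
\begin{enumerate}
\item Morales, Pak and Panova \cite{MPP1} related \eqref{eq:MPP} to the Hillman--Grassl correspondence. Is there a bijective proof of Theorem~\ref{thm:LHT}? It would have to account for the factor $\widehat\varphi$.

\item Our proofs rely on determinants, and hence on $t=q$. Is there a formula with product weights for the mixed moments of the multivariate little $q$-Jacobi polynomials of \cite{Stokman} at general $t$, which reduces to \eqref{eq:main1} term by term?

\item Rains' conjecture \cite[Conjecture~4.4]{CW} asserts that the numerators of the Koornwinder moments have nonnegative coefficients in the parameters of the exclusion process. It is known for one-row shapes \cite{CMW} and one-column shapes \cite{CKK}, and for all shapes at some special parameter values \cite{CKKLLS}. Theorem~\ref{thm:universal} expresses the skew moments without subtraction in terms of minors with consecutive columns. The expression involves division, so it does not control coefficients. Can the denominators be removed?
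\end{enumerate}

\end{document}
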